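\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathfrak X}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{Chen primes $p$ for which $p+6$ has at most nine prime factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for infinitely many primes $p$, the number $p+2$ has at
most two prime factors and $p+6$ has at most nine. Heath-Brown and Li
obtained this with 76 in place of nine, and Cai with 14. The main new
tool is an estimate for primes in two simultaneous arithmetic
progressions, in which the product of the moduli reaches $x^{0.552}$.
\end{abstract}

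\maketitle

\section{Introduction}

Write $P_r$ for an integer with at most $r$ prime factors, counted with
multiplicity. Chen \cite{Ch} proved that $p+2=P_2$ for infinitely many
primes $p$. After twin primes, the next case of the Hardy--Littlewood
conjecture concerns triples. It predicts that $p$, $p+2$ and $p+6$ are
all prime for about $Cx/\log^3x$ values $p\le x$, where
\[C=\frac92\prod_{p>3}\left(1-\frac{3p-1}{(p-1)^3}\right).\]
Porter \cite{Po} showed that $n(n+2)(n+6)$ is infinitely often a $P_8$,
and Maynard \cite{M1} that it is infinitely often a $P_7$. Neither
result makes any one of the three factors prime.

Heath-Brown and Li \cite{HL} were the first to extend Chen's theorem to
triples. Let $\pi_{1,2,r}(x)$ count the primes $p\le x$ with $p+2=P_2$
and $p+6=P_r$. They proved that $\pi_{1,2,r}(x)\gg x/\log^3x$ for
$r=76$. Cai \cite{Cai} reduced this to $r=14$, which is the record
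quoted in the recent work of Zheng \cite{Zh}.\footnote{We recall the
value $r=11$ being attributed to L.~Zhu, but have been unable to
confirm this.} If $p+2$ is allowed to be a $P_3$, then Li and Liu
\cite{LL} obtain $p+6=P_6$. Our result is the following.

\begin{thm}\label{main}
For all sufficiently large $x$ we have
\[\pi_{1,2,9}(x)\gg\frac{x}{\log^3x}.\]
\end{thm}

Chen's argument uses nearly all of the level of distribution $x^{1/2}$
given by the Bombieri--Vinogradov Theorem, so little is left for
sieving $p+6$. Larger levels are known for a fixed residue class
\cite{BFI,M2}, and Fouvry and Grupp \cite{FG} applied them to Chen's
theorem. Here, however, we meet two congruences $p\equiv-2\pmod d$ and
$p\equiv-6\pmod k$ at once. Zheng \cite{Zh} went beyond $x^{1/2}$ for
such systems, and suggested that this might improve Cai's result. For
$k$ of size $x^{0.04}$ his theorem allows any well-factorable weight in
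$d$ of level $x^{0.4807}$. For the sieve weights that we need, we reach
$x^{0.512}$ with $k$ of the same size. Thus, in the terms to which our
estimate applies, the sieve for $p+6$ takes away none of the level that
Chen had.

Our dispersion argument is modelled on those of Bombieri, Friedlander
and Iwaniec \cite{BFI} and Maynard \cite{M2}. The new point is the
treatment of the second congruence. It produces an additive character
modulo $k$, which we remove by positivity and orthogonality before any
spectral theory is used. From \cite{HL} we take the use of the vector
sieve of Br\"udern and Fouvry \cite{BF}, and the Selberg sieve of mixed
dimension. From \cite{Cai} we take the idea of discarding the values
$p+6$ with many prime factors by a second reversal of r\^oles.

The full analogue of Chen's theorem would be $r=2$. We fall well short
of this, and the estimates below do not give $r=8$.

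\section{The basic setup}

Throughout, $x$ is large and $L=\log x$. We write $\Omega(n)$ for the
number of prime factors of $n$, $\tau(n)$ for the divisor function, and
$P(z)=\prod_{p<z}p$. The constant $\ep>0$ is sufficiently small, and
$x$ is large in terms of $\ep$. The constants implied in $O(\ep)$ are
absolute. We fix
\[\theta_1=0.1024,\quad\theta_2=0.01,\quad\xi_i=x^{\theta_i},\quad
y=x^{0.3},\quad\eta=\ep^2,\quad z_0=x^{\eta}.\]
Let $\cP$ be the set of primes in $(x,2x]$, let $X=\#\cP\sim x/L$, and put
\[\A=\{p+2:\ p\in\cP,\ (p+6,P(\xi_2))=1\},\qquad
\A^*=\{n\in\A:\ \Omega(n+4)\ge10\}.\]
As usual $\A_q$ is the set of multiples of $q$ in $\A$, and $S(\A;z)$
counts the elements of $\A$ coprime to $P(z)$.

Let $\B_1$ be the set of products $p_1p_2p_3\in(x+2,2x+2]$ of primes
with $\xi_1\le p_1<y\le p_2<p_3$, and let $\B_0$ be the set of those
with $y\le p_1<p_2<p_3$. For $n\in\A$ coprime to $P(\xi_1)$, let $v(n)$
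be the number of primes $q<y$ dividing $n$. We use Chen's weight
\[w(n)=1-\tfrac12v(n)-\tfrac12 1_{\B_1}(n)-1_{\B_0}(n).\]
Since $\xi_1y^3=x^{1.0024}$, a square-free $n$ with $v(n)\le1$ has at
most three prime factors. Hence if $n$ is square-free and $w(n)>0$ then
$n=P_2$. Only $O(x/\xi_1)$ of our $n$ are not square-free. Moreover
$w(n)\le1$ always, and $w(n)\le\frac12$ unless $v(n)=0$. Summing $w(n)$
over $n\notin\A^*$ therefore gives
\begin{equation}\label{basic}
\pi_{1,2,9}(2x)\ge S_1-S_2-S_3-S_4-S_5+O(x/\xi_1),
\end{equation}
where, with $q$ running over primes,
\[S_1=S(\A;\xi_1),\quad
S_2=\frac12\sum_{\xi_1\le q<x^{0.256}}S(\A_q;\xi_1),\quad
S_3=\frac12\sum_{x^{0.256}\le q<y}S(\A_q;\xi_1),\]
\[S_4=\tfrac12\#(\A\cap\B_1)+\#(\A\cap\B_0),\qquad
S_5=\tfrac12S(\A^*;\xi_1)+\tfrac12S(\A^*;y).\]
We shall measure each of these against
\[\X=\frac{Ce^{-\gamma}}{\theta_2}\,\frac{x}{L^3}.\]
The new distribution estimate is used for $S_1$ and $S_2$. The other
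three terms are bounded by Selberg's sieve.

\section{Sieving tools}

\subsection{Integers without small prime factors}
Put $c_k(u)=0$ for $u<k$. For $u\ge k$ define
\[c_1(u)=1,\qquad c_k(u)=\int_k^u\frac{c_{k-1}(t-1)}{t-1}\,dt\quad(k\ge2).\]
By the Prime Number Theorem there are $(c_k(u)+o(1))x/L$ integers in
$(x,2x]$ that are products of exactly $k$ primes, all at least
$x^{1/u}$. For $u\ge k$ we have $c_2(u)=\log(u-1)$ and
\begin{equation}\label{c34}
c_3(u)=\int_2^{u-1}\frac{\log(t-1)}{t}\,dt,\qquad
c_4(u)=\int_2^{u-2}\frac{\log(t-1)}{t}\log\frac{u-1}{t+1}\,dt.
\end{equation}
The following bound is proved in \S\ref{sec:tail}.

\begin{lem}\label{tail}
We have $\sum_{k\ge10}c_k(100)<0.342$.
\end{lem}

\subsection{The linear sieve}
Let $z>z_0$ and $D=z^s$ with $s\ge2$. The Rosser--Iwaniec weight
$\lambda^+$ of level $D$ for the primes in $[z_0,z)$ equals $\mu(d)$ when
\[d=p_1\cdots p_m,\qquad z>p_1>\dots>p_m\ge z_0,\qquad
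p_1\cdots p_{j-1}p_j^3<D\ \text{ for odd }j\le m,\]
and is zero otherwise. The weight $\lambda^-$ is defined in the same
way with even $j$. Both are supported on $d\le D$. The indicator
function of the integers with no prime factor in $[z_0,z)$ lies between
$\lambda^-*1$ and $\lambda^+*1$. With
$V(z)=\prod_{z_0\le p<z}(1-\frac1{p-1})$ we have
\begin{equation}\label{lin}
(f(s)+o(1))V(z)\le\sum_d\frac{\lambda^-(d)}{\phi(d)}\le V(z)\le
\sum_d\frac{\lambda^+(d)}{\phi(d)}\le(F(s)+o(1))V(z);
\end{equation}
see \cite[Theorem 11.12]{FI} and \cite[\S3.1]{HL}. Here
\[F(s)=\frac{2e^\gamma}{s}\sum_{k\text{ odd}}c_k(s),\qquad
f(s)=\frac{2e^\gamma}{s}\sum_{k\text{ even}}c_k(s)\]
are the usual functions of the linear sieve.

\subsection{Selberg's sieve}
Let $\W$ be a finite sequence of integers, from which certain residue
classes are to be removed modulo each prime $p<x^{\zeta_1}$. Suppose
that $h(d)Y+r_d$ elements lie in a removed class modulo every prime
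factor of the square-free number $d$, where $h$ is multiplicative and
\begin{equation}\label{hdef}
h(2)=0,\quad h(3)=\tfrac12,\quad
h(p)=\begin{cases}2/(p-1),&5\le p<x^{\zeta_2},\\
1/(p-1),&x^{\zeta_2}\le p<x^{\zeta_1},\\
0,&p\ge x^{\zeta_1}.\end{cases}
\end{equation}
Let $\rho$ denote Dickman's function.

\begin{lem}\label{sel}
Suppose that $\zeta_1,\zeta_2,\sigma\in[0.01,1]$ and
$\zeta_2\le\min(\zeta_1,\sigma)$. Then the number of elements of $\W$
that survive is at most
\[\frac{(C+o(1))Y}{GL^2}+\sum_{d<x^{2\sigma}}\mu^2(d)\tau(d)^2|r_d|,
\qquad\text{where}\quad
G=\iint_{\substack{t_1,t_2\ge0\\t_1+t_2\le\sigma}}
\rho\Big(\frac{t_1}{\zeta_1}\Big)\rho\Big(\frac{t_2}{\zeta_2}\Big)dt_1dt_2.\]
Moreover
\begin{equation}\label{Glow}
G\ge e^\gamma\zeta_2\left(\sigma-\zeta_2-
\frac{\max(\sigma-\zeta_1,0)^2}{2\zeta_1}\right).
\end{equation}
\end{lem}

\begin{proof}
For $\zeta_2<\zeta_1\le\sigma$ the first statement is
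\cite[\S3.4 and Proposition 2]{HL}, combined with
$\prod_p(1-h(p))\sim Ce^{-2\gamma}(\zeta_1\zeta_2L^2)^{-1}$. The
remaining cases follow on sieving by fewer primes, since $G$ is
continuous and $\rho=1$ on $[0,1]$.

We have $\rho(u)\ge1-\max(u-1,0)$. So for every $t_2\ge0$ the integral
over $t_1$ is at least
$\sigma-t_2-\max(\sigma-\zeta_1,0)^2/(2\zeta_1)$. Now \eqref{Glow}
follows from $\int_0^\infty\rho(u)du=\int_0^\infty u\rho(u)du=e^\gamma$.
\end{proof}

The Bombieri--Vinogradov Theorem, with any fixed power of $\tau(d)$ as
a weight, holds for the primes. It also holds for the sequence of
ordered products of a fixed number of primes, each in a prescribed
range \cite[Lemma 2]{HL}. This will make the remainders in Lemma
\ref{sel} negligible whenever the moduli are at most $x^{1/2-\ep}$.

\subsection{Primes in two progressions}
We consider two cases, each with a condition on a prime $p_1$:
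\begin{align*}
\text{Case I:}&\quad\theta=0.512,\quad\kappa=0.04,\quad\xi_1\le p_1<x^{0.256};\\
\text{Case II:}&\quad\theta=0.49,\quad\ \,\kappa=0.05,\quad p_1<\xi_1.
\end{align*}
For $m\ge1$, let $\D_m$ be the set of $d=p_1\cdots p_m$ such that $p_1$
satisfies this condition, $p_1>\dots>p_m\ge z_0$, all $p_j$ with
$j\ge2$ are less than $\xi_1$, and
\begin{equation}\label{ros}
p_1\cdots p_{j-1}p_j^3<x^\theta\quad\text{for even }j\le m.
\end{equation}
For $(d,2k)=(b,k)=1$ put
\[E(k,b;d)=\#\{p\in\cP:\ p\equiv b\ (\mathrm{mod}\ k),\
p\equiv-2\ (\mathrm{mod}\ d)\}-\frac{X}{\phi(kd)}.\]

\begin{prop}\label{dist}
In both cases, and for every $m\ge1$ and $A>0$, we have
\[\sum_{k\le x^{\kappa+\ep}}\tau(k)\max_{(b,k)=1}
\Big|\sum_{d\in\D_m,\ (d,k)=1}E(k,b;d)\Big|\ll_{A,\ep}xL^{-A}.\]
\end{prop}

The proof occupies \S\S\ref{sec:disp} and \ref{sec:primes}.

\subsection{The vector sieve}
Let $\cP_0$ be the set of $p\in\cP$ with $((p+2)(p+6),P(z_0))=1$, and
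put $V_0=\prod_{p<z_0}(1-h(p))$ with $h$ as in \eqref{hdef}. By
Mertens' Theorem,
\begin{equation}\label{mert}
XV_0V(\xi_1)V(\xi_2)\sim e^{-\gamma}\theta_1^{-1}\X.
\end{equation}

\begin{lem}\label{vec}
Let $\lambda_1,\lambda_2$ be real sequences, bounded by $1$ and
supported on square-free integers coprime to $P(z_0)$. In Case I or
Case II, suppose that $\lambda_2$ is supported on $[1,x^\kappa]$.
Suppose also that $\lambda_1$ either is supported on $[1,x^{0.41}]$, or
is supported on $\{1\}\cup\bigcup_m\D_m$ and is constant on each
$\D_m$. Then
\[\sum_{p\in\cP_0}(\lambda_1*1)(p+2)\,(\lambda_2*1)(p+6)
=XV_0\sum_{d_1}\frac{\lambda_1(d_1)}{\phi(d_1)}
\sum_{d_2}\frac{\lambda_2(d_2)}{\phi(d_2)}+O(\ep\X).\]
\end{lem}

\begin{proof}
The left side is $\sum\lambda_1(d_1)\lambda_2(d_2)N(d_1,d_2)$, where
$N(d_1,d_2)$ counts the $p\in\cP_0$ with $d_1\mid p+2$ and
$d_2\mid p+6$. This count vanishes unless $(d_1,d_2)=1$.

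The Fundamental Lemma \cite[Lemma 6.3]{IK} provides upper and lower
bound sieve weights $\lambda_0^\pm(d_0)$, bounded by $1$ and supported
on $d_0\mid P(z_0)$ with $d_0\le x^\ep$, such that
$\sum\lambda_0^\pm(d_0)h(d_0)=(1+O(e^{-1/\ep}))V_0$. The conditions
$d_0\mid(p+2)(p+6)$ and $d_2\mid p+6$ put $p$ in one of
$h(d_0)\phi(d_0)\le\tau(d_0)$ reduced classes $b$ modulo $k=d_0d_2$.
For coprime $d_1,d_2$ we therefore have upper and lower bounds for
$N(d_1,d_2)$ of the form
\[(1+O(e^{-1/\ep}))\frac{XV_0}{\phi(d_1)\phi(d_2)}
+\sum_{d_0}\lambda_0^\pm(d_0)\sum_bE(d_0d_2,b;d_1).\]
We choose between them according to the sign of
$\lambda_1(d_1)\lambda_2(d_2)$.

Note that $k$ determines $d_0$ and $d_2$. The remainders therefore
total $O(xL^{-4})$, by the Bombieri--Vinogradov Theorem under the first
hypothesis on $\lambda_1$ or when $d_1=1$, and by Proposition
\ref{dist} otherwise. Since
$\sum|\lambda_i(d)|/\phi(d)\ll\eta^{-1}$ and $V_0\ll(\eta L)^{-2}$, the
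terms $O(e^{-1/\ep})$ contribute $O(e^{-1/\ep}\eta^{-4}\X)=O(\ep\X)$.
Finally, dropping the condition $(d_1,d_2)=1$ from the main term costs
$O(x/z_0)$.
\end{proof}

\section{Proof of the Theorem}

Put $s_0=0.49/\theta_1=4.78515625$. Numerical evaluation of the
integrals \eqref{c34} gives
\[c_3(10/3)<0.0227,\qquad c_4(5)<0.0149,\qquad c_4(s_0)>0.008,\]
\[F(4)=1.02164\ldots,\quad F(5)=1.00174\ldots,\quad
f(5)=0.99824\ldots,\quad f(s_0)>0.9968.\]

\subsection{Bounding $S_1$}
For $p\in\cP_0$, let $\delta_1$ and $\delta_2$ be the indicators of the
conditions $(p+2,P(\xi_1))=1$ and $(p+6,P(\xi_2))=1$. The linear sieve
gives bounds $\delta_i^-\le\delta_i\le\delta_i^+$. We use the level
$x^{0.49}$ for $\delta_1^-$, the level $\xi_1^4<x^{0.41}$ for
$\delta_1^+$, and the level $\xi_2^5$ for $\delta_2^\pm$. We have
\[\delta_1\delta_2=\delta_1\delta_2^+-\delta_1(\delta_2^+-\delta_2)
\ge\delta_1^-\delta_2^+-\delta_1^+(\delta_2^+-\delta_2^-),\]
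and Case II of Lemma \ref{vec} applies to each of the three products on
the right.

Let $\Sigma_i^\pm V(\xi_i)$ be the corresponding sums in \eqref{lin}.
Apart from errors $o(1)$,
\begin{align*}
\Sigma_1^-\Sigma_2^+-\Sigma_1^+(\Sigma_2^+-\Sigma_2^-)
&\ge F(4)\Sigma_2^--(F(4)-f(s_0))\Sigma_2^+\\
&\ge f(s_0)F(5)-F(4)(F(5)-f(5))>0.9948.
\end{align*}
Since $e^{-\gamma}/\theta_1>5.483$, it follows from \eqref{mert} that
\begin{equation}\label{S1}
S_1\ge(5.454+O(\ep))\X.
\end{equation}

\subsection{Bounding $S_2$}
For each $q$ we sieve $p+2$ with the upper bound weight $\lambda_q^+$
of level $x^{0.512}/q$ for the primes in $[z_0,\xi_1)$. We sieve $p+6$
with the upper bound weight of level $\xi_2^4$. The sequence
$\lambda_1(qd)=\lambda_q^+(d)$ equals $(-1)^{m-1}$ on the set $\D_m$ of
Case I, and vanishes off these sets. Now $0.512=5\theta_1$. Writing
$q=\xi_1^t$, we deduce from Lemma \ref{vec}, \eqref{lin} and
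\eqref{mert} that
\begin{align*}
\frac{S_2}{\X}&\le\frac{e^{-\gamma}F(4)}{2\theta_1}
\int_1^{5/2}F(5-t)\frac{dt}t+O(\ep)\\
&=\frac{F(4)}{\theta_1}\int_1^{5/2}\frac{1+c_3(5-t)}{t(5-t)}\,dt+O(\ep).
\end{align*}
The function $k!\,c_k(u)/u$ is the $k$-fold additive convolution of
$t^{-1}1_{t\ge1}$. Hence the last integral is $(\log4+4c_4(5))/5$, and
\begin{equation}\label{S2}
S_2\le(2.886+O(\ep))\X.
\end{equation}

\subsection{Bounding $S_3$}
For $q=x^\alpha$ we apply Lemma \ref{sel} to
$\W=\{p\in\cP:\,q\mid p+2\}$, with $Y=X/(q-1)$. We remove the class
$-2$ modulo primes below $\xi_1$, and the class $-6$ modulo primes
below $\xi_2$. Thus $\zeta_i=\theta_i$. We take
$\sigma=\frac14-\frac\alpha2-\ep$, so that the remainders are
negligible after summation over $q$.

By \eqref{Glow} we have $G\ge e^\gamma\theta_2(g(\alpha)+O(\ep))$, where
\[g(\alpha)=0.24-\frac\alpha2-\frac{\max(0.1476-\alpha/2,0)^2}{0.2048}.\]
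This function is concave. On checking the endpoints we find that
$g(\alpha)\ge0.2271-0.457\alpha$ for $0.256\le\alpha\le0.3$. Since
\[\frac12\int_{0.256}^{0.3}\frac{d\alpha}{\alpha(0.2271-0.457\alpha)}
=\frac1{0.4542}\log\frac{0.3\times0.110108}{0.256\times0.09}=0.7931\ldots,\]
we obtain
\begin{equation}\label{S3}
S_3\le(0.794+O(\ep))\X.
\end{equation}

\subsection{Estimating $S_4$ by reversal of r\^oles}
We have $\#\B_0\sim c_3(10/3)X$ and $\#\B_1\sim JX$, where
\[J=\int_{\theta_1}^{0.3}\log\Big(\frac{0.7-\alpha}{0.3}\Big)
\frac{d\alpha}{\alpha(1-\alpha)}<0.6994.\]
If $n\in\A\cap\B_i$ then $n-2$ is prime and $(n+4,P(\xi_2))=1$. We
therefore sieve $\B_i$, removing the class $2$ modulo primes below
$x^{1/4-\ep}$ and the class $-4$ modulo primes below $\xi_2$. Strictly
speaking, here and in the next subsection we sieve the sequence of
ordered products, and then divide by the number of orderings.

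The densities are given by \eqref{hdef}, with
$\zeta_1=\sigma=\frac14-\ep$ and $\zeta_2=\theta_2$. By \eqref{Glow} we
have $G\ge e^\gamma\theta_2(0.24-\ep)$, whence
\begin{equation}\label{S4}
S_4\le\Big(\frac{J/2+c_3(10/3)}{0.24}+O(\ep)\Big)\X\le(1.552+O(\ep))\X.
\end{equation}

\subsection{Estimating $S_5$ by a second reversal of r\^oles}
Only $O(x/\xi_2)$ elements $n\in\A^*$ have $n+4$ not square-free. Let
$\W$ be the set of square-free $m\in(x+6,2x+6]$ with $(m,P(\xi_2))=1$
and $\Omega(m)\ge10$. By Lemma \ref{tail} we have $\#\W\le0.342\,x/L$.

We need upper bounds for the number of $m\in\W$ such that $m-6$ is
prime and $m-4$ is coprime to $P(\xi_1)$, or to $P(y)$. We remove the
classes $6$ and $4$, and the densities are again given by \eqref{hdef}.
Take $\zeta_1=\sigma=\frac14-\ep$. For $S(\A^*;\xi_1)$ we take
$\zeta_2=\theta_1$, and \eqref{Glow} gives $G^{-1}\le37.15+O(\ep)$. For
$S(\A^*;y)$ we take $\zeta_2=\sigma$, so that
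$G^{-1}=2/\sigma^2=32+O(\ep)$. Thus
\begin{equation}\label{S5}
S_5\le\Big(0.342\,e^\gamma\theta_2\,\frac{37.15+32}2+O(\ep)\Big)\X
\le(0.211+O(\ep))\X.
\end{equation}

\subsection{Summary}
We have
\[5.454-2.886-0.794-1.552-0.211=0.011.\]
So if $\ep$ is small enough, \eqref{basic} and
\eqref{S1}--\eqref{S5} give $\pi_{1,2,9}(2x)\ge\X/100$ for all large
$x$. This proves Theorem \ref{main}, subject to Proposition \ref{dist}
and Lemma \ref{tail}.

\section{A dispersion estimate for two progressions}\label{sec:disp}

We write $n\sim N$ for $N\le n<2N$, and $e(t)=e^{2\pi it}$. A bar over
an integer denotes its inverse to the relevant modulus. The letter $q$
no longer denotes a prime. A sequence is \emph{divisor-bounded} if its
$n$-th term is $O(\tau(n)^{O(1)})$. A sequence $\alpha_n$ supported on
$n\asymp N$ satisfies the \emph{Siegel--Walfisz condition} if
\[\Delta_q(\ell,b):=\sum_{\substack{n\equiv b\ (\mathrm{mod}\ \ell)\\(n,q)=1}}\alpha_n
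-\frac1{\phi(\ell)}\sum_{(n,q\ell)=1}\alpha_n\ll_A\tau(q)^{O(1)}NL^{-A}\]
for all $A>0$, all $q,\ell\ge1$ and all $b$ coprime to $\ell$.

We shall use the following case of a theorem of Deshouillers and
Iwaniec \cite[Theorem 12]{DI}; see also \cite{BFI2}.

\begin{lem}\label{DI}
Let $\psi$ be smooth and compactly supported in $(0,\infty)$, and let
$C_1,D_1,W\ge1$. For any complex numbers $B(n,w)$ and any $\delta>0$,
\[\sum_{w\asymp W}\sum_{0<|n|\ll W}B(n,w)\sum_{(c,dw)=1}
\psi\Big(\frac c{C_1}\Big)\psi\Big(\frac d{D_1}\Big)
e\Big(\frac{n\overline{dw}}c\Big)\ll(C_1D_1W)^\delta\,\mathcal K\,\|B\|_2,\]
where $\mathcal K^2=C_1W(C_1+D_1W)+C_1^2D_1W+D_1^2W^2$.
\end{lem}

\begin{prop}\label{II}
Fix an integer $a\ne0$. Let $M,N,K,R,S,T\ge1$ satisfy $MN\asymp x$ and
\begin{gather}
KR\le Nx^{-\ep},\qquad K^2N^2ST^2\le x^{1-\ep},\label{c1}\\
K^2N^2S^5T^2\le x^{2-\ep},\qquad K^2N^3S^4T^3\le x^{2-\ep}.\label{c2}
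\end{gather}
Let $\alpha_n$ and $\beta_m$ be divisor-bounded and supported on
$n\asymp N$ and $m\asymp M$, and suppose that $\alpha_n$ satisfies the
Siegel--Walfisz condition. Let $\gamma_s,\gamma_t'$ be bounded and
supported on integers coprime to $P(z_0)$. For each $k$ let $b_k$ be
coprime to $k$, and put
\[\Delta(k,d)=\sum_{\substack{mn\equiv b_k\ (\mathrm{mod}\ k)\\
mn\equiv a\ (\mathrm{mod}\ d)}}\alpha_n\beta_m
-\frac1{\phi(kd)}\sum_{(mn,kd)=1}\alpha_n\beta_m.\]
Then for every $A>0$ we have
\[\sum_{k\sim K}\tau(k)\sum_{\substack{r\sim R\\(r,ak)=1}}
\Big|\sum_{\substack{s\sim S,\ t\sim T\\(st,kr)=(s,t)=1}}
\gamma_s\gamma'_t\,\Delta(k,rst)\Big|\ll xL^{-A}.\]
\end{prop}

In the proof, constants implied by $\ll$ may depend on $\ep$, but those
in exponents $O(\eta)$ are absolute. Since $\eta=\ep^2$, a saving of
$x^{\ep/4}$ outweighs any loss $x^{O(\eta)}$. We put $Q=ST$ and
$Y=MN^2/(KR)$. By \eqref{c1},
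\begin{equation}\label{aux}
KRQ\ll Mx^{-\ep},\qquad MN\le Yx^{-\ep}.
\end{equation}

\subsection{The dispersion}
Write $\ell=kr$ and $\lambda_q=\sum\gamma_s\gamma'_t$, summed over
$st=q$ with $s\sim S$, $t\sim T$ and $(s,t)=1$. Every $q$ in the
support has $O(1/\eta)$ prime factors, so that $\tau(q)\ll1$ and
$\lambda_q\ll1$. For $(q,\ell)=(n,\ell q)=1$ put
\[\Theta(m;n,q)=1_{mn\equiv b_k\,(k),\ mn\equiv a\,(rq)}
-\frac{1_{(m,\ell q)=1}}{\phi(\ell q)}.\]
These coprimality conditions, and $(r,ak)=1$, are understood from now
on. Let $\psi\ge0$ be smooth, compactly supported in $(0,\infty)$, and
at least $1$ on a sufficiently large fixed interval. By Cauchy's
inequality in $k,r,m$ it is enough to prove that
\begin{equation}\label{var}
\sum_{k,r}\sum_m\psi(m/M)\Big|\sum_{q,n}\lambda_q\alpha_n\Theta(m;n,q)\Big|^2
\ll_AYL^{-A}.
\end{equation}

We expand the square, and put $q_0=(q_1,q_2)$ and $q^*=\ell[q_1,q_2]$.
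The congruences in $\Theta(m;n_1,q_1)$ and $\Theta(m;n_2,q_2)$ are
compatible precisely when $n_1\equiv n_2\pmod{\ell q_0}$. They then
define one class $m_0$ modulo $q^*$, and we set
\[\mathcal E=\sum_{m\equiv m_0\ (\mathrm{mod}\ q^*)}\psi(m/M)
-\frac{M\hat\psi(0)}{q^*}.\]
Otherwise we set $\mathcal E=0$. In the other three terms of the
product we detect coprimality by the M\"obius function. Since
$\phi(q^*)\phi(\ell q_0)=\phi(\ell q_1)\phi(\ell q_2)$, this gives
\begin{multline}\label{exp}
\sum_m\psi(m/M)\Theta(m;n_1,q_1)\Theta(m;n_2,q_2)\\
=\frac{M\hat\psi(0)}{q^*}\Big(1_{n_1\equiv n_2\,(\ell q_0)}
-\frac1{\phi(\ell q_0)}\Big)+\mathcal E+O\Big(\frac{x^\eta}{\ell Q}\Big).
\end{multline}
The last term contributes $O(x^\eta N^2Q)=O(Yx^{\eta-\ep})$ to
\eqref{var}.

Suppose that $q_0>1$, so that $q_0\ge x^\eta$. Given $k,r,q_0$, there
are $O(N^2/(\ell q_0)+N)$ pairs $n_1\equiv n_2\pmod{\ell q_0}$. For
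each pair, the congruences allow $O(M/(\ell q_0))$ values of $m$, and
then $x^{o(1)}$ values of $q_i\mid mn_i-a$. Also the sum of $M/q^*$
over $q_1,q_2$ is $O(M/(\ell q_0))$. Thus for $q_0>1$ the first two
terms on the right of \eqref{exp} contribute
\[\ll x^{o(1)}\sum_{k,r}\ \sum_{x^\eta\le q_0\ll Q}\frac M{\ell q_0}
\Big(\frac{N^2}{\ell q_0}+N\Big)\ll x^{o(1)}(Yx^{-\eta}+MN),\]
which is acceptable by \eqref{aux}.

From now on $q_0=1$. The first term on the right of \eqref{exp}
contributes
\[\ll\frac M{KRQ^2}\sum_{q_1,q_2}|\lambda_{q_1}\lambda_{q_2}|
\sum_{\ell\le4KR}\tau(\ell)
\sum_{\substack{b\ (\mathrm{mod}\ \ell)\\(b,\ell)=1}}
|\Delta_{q_1}(\ell,b)\Delta_{q_2}(\ell,b)|.\]
Since $KR\le Nx^{-\ep}$, the Barban--Davenport--Halberstam Theorem for
sequences satisfying the Siegel--Walfisz condition
\cite[Theorem 0]{BFI} gives
$\sum_{\ell\le4KR}\sum_b|\Delta_q(\ell,b)|^2\ll_AN^2L^{-A}$. The weight
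$\tau(\ell)$ is removed by Cauchy's inequality and the trivial bound
$\sum_b|\Delta_q(\ell,b)|^2\ll N^2L^{O(1)}/\ell$. This contribution is
therefore $O(YL^{-A})$.

It remains to treat $\mathcal E$. Let $g$ be the largest divisor of
$n_1$ composed of primes dividing $n_2$, and let $g'$ be the product of
the distinct primes dividing $g$. The number of pairs
$n_1\equiv n_2\pmod\ell$ with $g>x^\eta$ is
\[\ll\sum_{x^\eta<g\ll N}\frac Ng\Big(\frac N{\ell g'}+1\Big)
\ll\frac{N^2}{\ell x^{\eta/2}}+NL.\]
For each pair we have
$\sum_{q_1,q_2}|\mathcal E|\ll x^{o(1)}M/\ell$ as above, so these pairs
are acceptable. They include those with $n_1=n_2$. It now suffices to
show that each fixed $g\le x^\eta$ contributes
$O(Yx^{-\ep/4+O(\eta)})$.

\subsection{Passage to exponential sums}
Put $H=x^\eta KRQ^2/M$. Poisson summation gives
\[\mathcal E=\frac M{q^*}\sum_{0<|h|\le H}\hat\psi\Big(\frac{hM}{q^*}\Big)
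e\Big(\frac{hm_0}{q^*}\Big)+O(x^{-10}),\]
and we may assume that $H\ge1$. We open $\lambda_{q_1}$, writing
$q_1=st$, and define
\[n_1-n_2=ukr,\qquad c=n_1q_2/g,\qquad d=gtn_2,\qquad l=gk.\]
Then $0<|u|\ll U:=N/(KR)$, and $(c,rsdl)=(rst,l)=1$. By \eqref{c1},
\begin{equation}\label{UH}
H\le UH\ll x^{\eta-1}N^2S^2T^2\le S.
\end{equation}

Define the integer $j$ by $m_0n_1=a+rq_1j$. Since $lc=kn_1q_2$, we have
\[\frac{m_0}{q^*}=\frac j{lc}+\frac a{n_1q^*}
\equiv\frac{j\bar l}c+\frac{j\bar c}l+\frac a{n_1q^*}\pmod1.\]
Modulo $c$ we have
\[rq_1n_2j=n_1(m_0n_2-a)+a(n_1-n_2)\equiv aukr,\]
so that $j\bar l\equiv au\overline{sd}\pmod c$. Next, $m_0n_1$ is
congruent to $b_k$ modulo $k$ and to $0$ modulo $g$, and $(g,k)=1$. Its
class modulo $l$ is therefore independent of $s$. Hence
$j\bar c\equiv v\bar s\pmod l$, where
$v\equiv(m_0n_1-a)\overline{rtc}$ does not depend on $s$ or $h$.

We may drop the factor $e(ah/(n_1q^*))=1+O(x^{\eta-1})$. The total cost
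is $O(x^{O(\eta)-1}N^2Q^2)$, which is $O(Yx^{-\ep+O(\eta)})$ by
\eqref{aux}. To separate $s$ and $h$ from the other variables we write
\[\frac M{q^*}\hat\psi\Big(\frac{hM}{q^*}\Big)
=\frac1s\int\psi\Big(\frac{\xi krtq_2}M\Big)e(-h\xi/s)\,d\xi,\]
where the integrand vanishes unless $0<\xi\ll MS/(KRQ^2)$. Thus the
contribution of our value of $g$ is $O(M\Sigma/(KRQ^2))$, with
\[\Sigma=\sum_{k,r,t,q_2,n_1,n_2}\Big|
\sum_{\substack{s\sim S\\(s,clrt)=1}}\sum_{0<|h|\le H}z(s,h)\,
e\Big(\frac{ahu\overline{sd}}c+\frac{hv\bar s}l\Big)\Big|.\]
Here $z(s,h)=\gamma_s(S/s)e(-h\xi/s)$ for some fixed $\xi$, and the
outer variables retain all the conditions not involving $s$. We must
show that $\Sigma\ll N^2Q^2x^{-\ep/4+O(\eta)}$.

\subsection{Removing the second modulus}
We detect $(s,rt)=1$ by summing $\mu(d_0)$ over $d_0\mid(s,rt)$, and
take $d_0$ outside the absolute value. There are $O(x^\eta N^2TQ)$
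tuples $(k,r,t,q_2,n_1,n_2,d_0)$. Each pair $(c,d)$ arises from
$O(x^\eta)$ of them, since $n_1q_2=gc$, $gtn_2=d$, $kr\mid n_1-n_2$ and
$d_0\mid rt$.

We apply Cauchy's inequality. By positivity we may then let $c$ and $d$
run freely, and let $v$ run over \emph{all} classes modulo $l$. With
$C_1=NQ/g$ and $D_1=gNT$ this gives $\Sigma^2\ll x^{2\eta}N^2TQZ$, where
\begin{multline*}
Z=\sum_{d_0}\sum_{k\sim K}\sum_{v\ (\mathrm{mod}\ l)}\sum_{0<|u|\ll U}
\sum_{(c,d)=1}\psi\Big(\frac c{C_1}\Big)\psi\Big(\frac d{D_1}\Big)\\
\times\Big|\sum_{\substack{s\sim S,\ d_0\mid s\\(s,cl)=1}}\sum_{0<|h|\le H}z(s,h)\,
e\Big(\frac{ahu\overline{sd}}c+\frac{hv\bar s}l\Big)\Big|^2.
\end{multline*}
It now suffices to prove that
\begin{equation}\label{Zgoal}
Z\ll N^2S^3T^2x^{-\ep/2+O(\eta)}.
\end{equation}

Expand the square, with variables $s,h,s',h'$. The sum over $d_0$ gives
a bounded factor $\tau((s,s'))$. The sum over $v$ equals $l$ if
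$l\mid hs'-h's$, and vanishes otherwise. What remains of the sum over
$c$ and $d$ is the inner sum of Lemma \ref{DI}, with
\[n=au(hs'-h's),\qquad w=ss'.\]
In particular it no longer involves $k$.

There are $O(x^\eta HS)$ solutions of $hs'=h's$. By \eqref{UH} they
contribute
\[\ll x^{O(\eta)}K^2UC_1D_1HS\ll x^{O(\eta)}N^2S^3T^2\cdot\frac{K^2N^2ST^2}x,\]
which is acceptable by \eqref{c1}.

If $hs'\ne h's$, then only $O(x^\eta)$ values of $k$ divide $hs'-h's$.
The sums over $k$ and $v$ together therefore give a factor
$O(Kx^{O(\eta)})$. Given $n$ and $w$ there are $O(x^\eta)$ choices for
$u,s,s'$. There are then $O(1+H(s,s')/S)=O((s,s'))$ choices for $h,h'$.
The coefficients $B(n,w)$ of our sum thus satisfy
\[\|B\|_2^2\ll x^{O(\eta)}K^2UH^2\sum_{s,s'\sim S}(s,s')
\ll x^{O(\eta)}(KUHS)^2.\]
By \eqref{UH} we have $|n|\ll S^2$. So Lemma \ref{DI} applies with
$W=S^2$ and
\[\mathcal K^2\ll x^{O(\eta)}(N^2S^5T^2+N^3S^4T^3)
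\ll K^{-2}x^{2-\ep+O(\eta)},\]
by \eqref{c2}. These terms therefore contribute
\[\ll UHSx^{1-\ep/2+O(\eta)}\ll N^2S^3T^2x^{-\ep/2+O(\eta)}.\]
This proves \eqref{Zgoal}, and with it Proposition \ref{II}.

\section{The distribution of primes to the moduli in $\D_m$}\label{sec:primes}

\subsection{Factorizing the moduli}
The next lemma is in the spirit of the factorizations of linear sieve
weights found by Iwaniec \cite{Iw} and Maynard \cite{M2}. Put
$\Gamma=0.9999-\theta-4\kappa$, so that $\Gamma=0.3279$ in Case I and
$\Gamma=0.3099$ in Case II.

\begin{lem}\label{fac}
Let $0\le\lambda\le0.3$. Every $d\in\D_m$ may be written as $d=rst$,
with $r=x^{u_1}$, $s=x^{u_2}$, $t=x^{u_3}$ and
\begin{equation}\label{caps}
u_1\le\lambda,\qquad u_2+u_3\le\theta-\lambda,\qquad u_2\le0.263,\qquad
u_3\le\Gamma-\lambda.
\end{equation}
\end{lem}

\begin{proof}
Write $p_j=x^{\beta_j}$ and $\sigma_j=\beta_1+\dots+\beta_j$. For every
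$j$ we have
\begin{equation}\label{sq}
\sigma_{j-1}+2\beta_j\le\theta.
\end{equation}
This is clear for $j=1$, and otherwise follows from \eqref{ros} for $j$
or $j-1$.

We assign $p_1,p_2,\ldots$ in turn to $r$, $s$ or $t$, keeping
\eqref{caps} true. Suppose that $p_j$ cannot be put in $r$, so that
$u_1+\beta_j>\lambda$. Then $u_2+u_3+\beta_j<\theta-\lambda$ by
\eqref{sq}. Hence $p_j$ can be placed whenever one of the following
holds.
\begin{itemize}
\item[(a)] $\theta-\lambda\le0.263$. Then $p_j$ fits in $r$ or $s$.
\item[(b)] $u_1+u_3+2\beta_j\le\Gamma$. Then $p_j$ fits in $r$ or $t$.
\item[(c)] $\sigma_{j-1}+3\beta_j\le\Gamma+0.263$. Then either (b)
holds or $u_2+\beta_j\le0.263$.
\end{itemize}
By (a) we may assume that $\theta-\lambda>0.263$.

Write $\Gamma+0.263=\theta+\delta$, so that $\delta=0.0789$ in Case I
and $\delta=0.0829$ in Case II. Condition (c) holds for even $j$ by
\eqref{ros}, and it holds if $\beta_j\le\delta$ by \eqref{sq}. It
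therefore holds for all $j\ge6$, since $\beta_6\le\theta/8<\delta$.

Suppose first that $m\le4$ or $\beta_5\le\delta$. We put $p_1$ in $s$.
Since $3\theta_1<\Gamma$, condition (b) places $p_2$ and $p_3$. Then
(c) places the remaining primes.

Suppose finally that $\beta_5>\delta$. Since $\beta_4\le\theta/6$ we
must be in Case I, and so $\beta_1\ge\theta_1$. By \eqref{ros} we have
$\beta_1+\beta_2\le\theta-4\delta<0.263$, and we put $p_1$ and $p_2$ in
$s$. Condition (b) places $p_3$ and $p_4$ as before. It also places
$p_5$, because
\[\beta_3+\beta_4+2\beta_5\le\beta_3+3\beta_4
\le\tfrac45(\beta_2+\beta_3+3\beta_4)\le\tfrac45(\theta-\theta_1)
=0.32768<\Gamma.\]
The remaining primes are placed by (c).
\end{proof}

\subsection{Proof of Proposition \ref{dist}}
We may assume that $m\le1/\eta$, and we fix classes $b_k$ attaining the
maxima. We replace the indicator function of the primes by
$\Lambda(n)/\log n$, at a cost $O(x^{0.6})$. We then use Heath-Brown's
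identity \cite{HB}, in the form
\[\Lambda(n)=\sum_{j=1}^7(-1)^{j-1}\binom7j
\sum_{\substack{m_1\cdots m_jn_1\cdots n_j=n\\m_i\le(2x)^{1/7}}}
\mu(m_1)\cdots\mu(m_j)\log n_1\qquad(n\le2x).\]
Split each variable into intervals whose endpoints have ratio
$1+L^{-B}$. Discard the boxes in which the product can lie both inside
and outside $(x,2x]$. On each remaining box, replace $\log n_1/\log n$
by a constant. By Shiu's bound \cite{Sh} for divisor functions in
progressions, the total error is $O(xL^{-B+O(1)})$, where the $O(1)$ is
independent of $B$.

On taking $B$ large we are left with a power of $L$ boxes, and it is
enough to save an arbitrary power of $L$ for each. A box is a
convolution of at most $14$ sequences of sizes $x^{\nu_i}$, with
$\sum\nu_i=1+O(1/L)$. Each sequence is the restriction of $1$ or $\mu$
to an interval, and $\mu$ occurs only when $\nu_i<1/6$.

Suppose that no subsum of the $\nu_i$ lies in $[1/6,1/3+\ep]$. Then
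those $\nu_i$ which are less than $1/6$ have sum less than $1/6$. The
others exceed $1/3+\ep$, so there are at most two of them, and they
carry the coefficient $1$. For any intervals $I_1,I_2$ and $(b,q)=1$,
completion of sums and Weil's bound for Kloosterman sums give
\[\sum_{n_1\in I_1,\ n_2\in I_2}\Big(1_{n_1n_2\equiv b\,(q)}
-\frac{1_{(n_1n_2,q)=1}}{\phi(q)}\Big)\ll q^{1/2+o(1)}.\]
Our moduli $q=kd$ are at most $x^{0.552+\ep}$. Summing trivially over
the moduli and the small variables gives
$x^{1/6+\frac32(0.552+\ep)+o(1)}\ll x^{0.995}$.

Otherwise the box is a convolution $\alpha*\beta$ in which $\alpha$ has
size $N=x^\nu$, with $1/6\le\nu\le1/3+\ep$. One factor of $\alpha$ has
size at least $x^{1/84}$, and so $\alpha$ satisfies the Siegel--Walfisz
condition. Split $k,p_1,\ldots,p_m$ into dyadic ranges. For each choice
of ranges which contains an element of $\D_m$, apply Lemma \ref{fac} to
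one such element, with $\lambda=\nu-\kappa-3\ep$. This partitions the
indices $1,\ldots,m$ into three sets. We use the same partition to
write $d=rst$ for all $d$ in these ranges.

After a further splitting we have $k\sim K$, $r\sim R$, $s\sim S$ and
$t\sim T$. By \eqref{caps} we have $KR\ll Nx^{-2\ep}$ and
\begin{align*}
K^2N^2ST^2&\ll x^{4\kappa+\theta+\Gamma+8\ep}=x^{0.9999+8\ep},\\
K^2N^2S^5T^2&\ll x^{4\kappa+2\theta+0.789+8\ep}\le x^{1.973+8\ep},\\
K^2N^3S^4T^3&\ll x^{5\kappa+3\theta+0.263+11\ep}\le x^{1.999+11\ep}.
\end{align*}
Thus \eqref{c1} and \eqref{c2} hold.

We keep the condition that $k,r,s,t$ are pairwise coprime. The
variables are otherwise linked only by the inequalities $p_{i+1}<p_i$
and \eqref{ros}. Each of these has the form $n<n'$, with positive
integers $n,n'\le x^2$. Let $\Phi$ be the piecewise linear function
which is $1$ on $[x^{-3},2L]$ and $0$ outside $(0,2L+1)$. Then
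\[1_{n<n'}=\Phi\Big(\log\frac{n'}n\Big)
=\int\hat\Phi(\xi)(n'/n)^{2\pi i\xi}\,d\xi,\qquad
\int|\hat\Phi(\xi)|\,d\xi\ll L.\]
So, at the cost of a factor $O(L^{2m})$, we may take the coefficient of
$rst$ to be a product of bounded functions of $r$, $s$ and $t$.
Proposition \ref{II} with $a=-2$ completes the proof.

\section{Integers with ten or more prime factors}\label{sec:tail}

It remains to prove Lemma \ref{tail}. We use an expansion like that of
Soundararajan \cite{So} for a related family of integrals, with an
explicit error term. Put $u=100$. The sum $\sum_kc_k(u)/u$ is
Buchstab's function at $u$. This differs from $e^{-\gamma}$ by at most
$1/u!$, so that
\begin{equation}\label{total}
\sum_kc_k(100)<56.146.
\end{equation}

The Laplace transform of $c_k(t)/t$ is $E_1(w)^k/k!$, where
$E_1(w)=\int_1^\infty e^{-wt}dt/t$. This function continues to the
plane cut along the negative real axis, and is $O(|e^{-w}/w|)$ there
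for large $|w|$. Its boundary values at $w=-t$ are $Z-E$ and its
conjugate, where
\[Z=-\gamma-\log t+i\pi,\qquad E=\sum_{n\ge1}\frac{t^n}{n\cdot n!}.\]
For $k<u$ we may wrap the inversion contour around the cut. Writing
$e_m(Z)=\sum_{j\le m}Z^j/j!$, we obtain
\begin{equation}\label{hankel}
\sum_{k\le9}c_k(u)=\frac u\pi\int_0^\infty e^{-ut}\,
\mathrm{Im}\,e_9(Z-E)\,dt.
\end{equation}

We have $E\le e^t-1\le te^t$ and $0\le E-t\le t^2e^t/4$. Also
$e_8(|Z|+E)\le e^{|Z|}(1+E)^8\le e^{|Z|+8t}$. Taylor's Theorem then gives
\[|e_9(Z-E)-e_9(Z)+te_8(Z)|\le\tfrac34t^2e^{10t+|Z|}.\]
Since $|Z|\le1.35+\max(3,|\gamma+\log t|)$, we have
$e^{|Z|}\le78+2.2/t+7t$. Replacing $e_9(Z-E)$ by $e_9(Z)-te_8(Z)$
therefore changes \eqref{hankel} by at most
\[\frac{75}\pi\Big(\frac{156}{90^3}+\frac{2.2}{90^2}+\frac{42}{90^4}\Big)<0.012.\]

For real $z$ with $|z|<1$ we have
\begin{align*}
\frac u\pi\int_0^\infty e^{-ut}\,\mathrm{Im}\,e^{zZ}\,dt
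&=\frac{e^{-\gamma z}u^z}{\Gamma(z)}\\
&=z\exp\Big(z\log u-\sum_{j\ge2}\frac{\zeta(j)(-z)^j}j\Big)
=:\sum_{k\ge1}a_kz^k,
\end{align*}
where $\Gamma$ and $\zeta$ now denote the gamma and zeta functions. An
extra factor $t$ in the integrand multiplies the result by $(1-z)/u$.
Comparing coefficients, we deduce that
\[\sum_{k\le9}c_k(100)>a_1+\dots+a_9-\frac{a_8}{100}-0.012.\]
To four decimal places, the coefficients $a_1,\ldots,a_9$ are
\[1,\quad4.6052,\quad9.7813,\quad12.8905,\quad11.9317,\quad8.3107,\quad
4.5520,\quad2.0213,\quad0.7440.\]
Hence $\sum_{k\le9}c_k(100)>55.804$, and Lemma \ref{tail} follows from
\eqref{total}.

\end{document}
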